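\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\set}[2]{\{\, #1 : #2 \,\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\as}{\subseteq^*}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Sheaf amalgamations along diagonals]{Sheaf amalgamations in topological groups:\\ a proof by diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Convergent sequence, topological group, $\alpha_1$ space, $\alpha_{1.5}$ space.}
\subjclass[2020]{22A05, 54A20}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Tsaban and Zdomskyy that the
properties $\alpha_{1.5}$ and $\alpha_1$ coincide in all topological groups.
Their construction of disjoint perturbed sequences is replaced by a shift of
one index: we apply $\alpha_{1.5}$ along the diagonals of a triangular
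multiplication table. The proof uses only the definitions.
\end{abstract}

\maketitle

\section{Sheaf amalgamations along diagonals}

A \emph{sequence converging to $x$} in a space $X$ is, in this note, a countably
infinite subset of $X\setminus\{x\}$ that has only finitely many points outside
each neighborhood of $x$. Finite unions of such sequences are again such
sequences. We write $A\as B$ when the set $A\setminus B$ is finite. Indices range
over $\N=\{1,2,\dots\}$, and $e$ denotes the identity element of a group. No
separation axioms are assumed.

The first of the following properties was introduced by
Arhangel'ski\u{\i} \cite{Arhan72, Arhan81}, and the second by
Nyikos \cite{Nyikos92}.

\begin{defn}
A space $X$ has property $\alpha_1$ or $\alpha_{1.5}$ if, whenever pairwise disjoint
sequences $S_1,S_2,\dots$ converge to a point $x\in X$, some sequence
$S\subseteq\bigcup_n S_n$ converging to $x$ satisfies the corresponding condition:
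\begin{itemize}
\item[($\alpha_1$)] $S_n\as S$ for every $n$.
\item[($\alpha_{1.5}$)] $S_n\as S$ for infinitely many $n$.
\end{itemize}
\end{defn}

The study of amalgamation properties in groups goes back to Nyikos's 1981
paper \cite{Nyikos81}. In 1990, Shakhmatov \cite{Shakhmatov90} asked whether
$\alpha_{1.5}$ implies $\alpha_1$ for Fr\'echet--Urysohn groups, and in 1999
Shibakov \cite{Shibakov99} proved that it does. Shakhmatov's 2002
survey \cite{Shakhmatov02} raises the question for arbitrary topological groups.
Sakai \cite{Sakai} answered it for the function spaces
$\mathrm{C}_\mathrm{p}(X)$, and Tsaban and Zdomskyy \cite[Theorem~1.2]{TZ} answered
it in general. We know of no other proof of the general case.

As pointed out in \cite{TZ}, the obstacle is disjointness: one would like to apply
$\alpha_{1.5}$ to the sets $S_1\cup\dots\cup S_n$, but these overlap. Tsaban and
Zdomskyy's idea, which we keep, is to separate them by multiplying their points by
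elements tending to $e$, and to cancel these factors afterwards. Our contribution
is a simpler way to separate them.

\begin{thm}[Tsaban--Zdomskyy \cite{TZ}]\label{main}
The properties $\alpha_{1.5}$ and $\alpha_1$ are equivalent for topological groups.
\end{thm}

\begin{proof}
Clearly, $\alpha_1$ implies $\alpha_{1.5}$. For the converse it suffices, by
homogeneity, to consider sequences $S_1,S_2,\dots$ converging to $e$. List their
union, without repetitions, as $g_1,g_2,\dots$. Choose distinct elements
$t_1,t_2,\ldots\in S_1$, one at a time, so that the products
$$t_mg_k\qquad (k\le m)$$
are distinct and differ from $e$. By cancellation, each step rules out only finitely
many elements of $S_1$. Note that $t_m\to e$.

The sets
$$D_n:=\set{t_{k+n}\,g_k}{g_k\in S_1\cup\dots\cup S_n}$$
lie on different diagonals $m-k=n$ of this table of products, so they are pairwise
disjoint. Each converges to $e$, since both factors do. By $\alpha_{1.5}$, there is a
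sequence $D$ converging to $e$ such that $D_n\as D$ for infinitely many $n$. Let
$$S:=\set{g_k}{t_mg_k\in D\text{ for some }m\ge k}.$$
Whenever $D_n\as D$, we have $S_1\cup\dots\cup S_n\as S$. Thus, $S_n\as S$ for
every $n$.

For each $g_k\in S$, fix $m_k\ge k$ with $t_{m_k}g_k\in D$. These products are distinct
points of $D$, so they tend to $e$, and hence so do the points
$g_k=t_{m_k}^{-1}\cdot(t_{m_k}g_k)$. That is, $S$ converges to $e$.
\end{proof}

\section{Closing remarks}

We indicate what has been removed from the earlier argument. The proof in \cite{TZ}
enumerates each sequence separately, as $S_n=\set{g_{nm}}{m\in\N}$, and runs a
recursion that returns to every pair $(n,m)$ infinitely often, picking a new
multiplier at each visit. A function $k(n,m,i)$ records the time of the $i$th visit.
This function is used to define infinitely many copies $S_n^{(i)}$ of each
sequence, and the copies are then regrouped into the sequences to which
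$\alpha_{1.5}$ is applied. To define the amalgam, one traces back through these
steps. Its convergence rests on the fact that no multiplier was used twice.

In the proof of Theorem~\ref{main}, multipliers are reused: the single element $t_m$
translates the whole set $\{g_1,\dots,g_m\}$. As a result, each point is listed
once, and all of the disjoint sequences come from the shift $k\mapsto k+n$. The
enumeration with infinite repetitions, the function $k(n,m,i)$, the double family
$S_n^{(i)}$ and its regrouping are no longer needed. The amalgam consists of the
points $g_k$ whose column in the table meets $D$, and the inequality $m\ge k$ ensures
that the cancelled factors tend to $e$.

The tools themselves are old. Choosing pairwise disjoint translates of finite sets,
one at a time, is a standard device in infinite groups. Multiplication by an auxiliary
convergent sequence appears already in Nyikos's work on Fr\'echet--Urysohn
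groups \cite{Nyikos81}, and a variant of his argument, with shifted indices, is used
by Chasco, Mart\'{\i}n-Peinador and Tarieladze \cite{CMT} to extract convergent
diagonal sequences in such groups.

\end{document}
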